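# Numerical Solution of Altarelli-Parisi Equations with Uniform Relative Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Laguerre-polynomial method for the Altarelli-Parisi equations loses accuracy at small and large $x$. We keep its evolution equations, let the Laguerre scale depend on $x$, and sum the series through a conformal map. We prove that $n$ coefficients then give a relative error of at most $C\varrho^n$ on the whole interval $0<x<1$, away from zeros of the solution, with $C$ independent of $x$. For steep inputs any $\varrho>\sqrt2-1$ is allowed, in both the nonsinglet and singlet cases, through three loops. For flat or valence-like singlet inputs, $\varrho=3/4$ is allowed at one and two loops. In contrast, the usual nonsinglet series generically converges as a power of $n$, and no fixed finite basis keeps the relative error below $1/2$ up to $x=1$ over a range of $Q^2$.

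## 1. Introduction

Deep inelastic scattering measures parton distributions as functions of the momentum fraction $x$ and the resolution $Q^2$. Perturbative QCD predicts their $Q^2$ dependence. A flavor-nonsinglet distribution obeys the Altarelli-Parisi equation

$$
\frac{\partial q_{NS}}{\partial\ln Q^2}=\frac{\alpha_s}{2\pi}P_{NS}\otimes q_{NS},\qquad (P\otimes q)(x)=\int_x^1\frac{d\xi}{\xi}P\Big(\frac x\xi\Big)q(\xi). \tag{1.1}
$$

The singlet quark distribution mixes with the gluon distribution:

$$
\frac{\partial}{\partial\ln Q^2}\begin{pmatrix}q_S\\ G\end{pmatrix}
=\frac{\alpha_s}{2\pi}\begin{pmatrix}P_{qq}&P_{qG}\\ P_{Gq}&P_{GG}\end{pmatrix}\otimes\begin{pmatrix}q_S\\ G\end{pmatrix}. \tag{1.2}
$$

We write LO, NLO and NNLO for the one-, two- and three-loop equations. Their solutions vary over many orders of magnitude, so a numerical method should be judged by its relative error.

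The Laguerre method is due to Furmanski and Petronzio [1]. Kobayashi, Konuma, Kumano and Miyama [2] found that ten to twenty polynomials usually suffice. Their nonsinglet results deteriorated for $x<0.001$ and $x>0.9$, where they recommended a slower brute-force method. Similar endpoint difficulties occur in Mellin inversion [3]. Later programs use improved Mellin contours [4], or high-order grids, Chebyshev interpolation and analytic $x$-space expansions [5]. Their accuracy is established by tests on restricted ranges of $x$. In the theory of Laplace inversion, contour rules converge geometrically [6], but those estimates bound the absolute error through a power-law majorant of the transform. We know of no earlier relative error bound for Eqs. (1.1) and (1.2) that holds up to both endpoints.

Our purpose is to construct approximations $f^{[n]}$ from $n$ Laguerre coefficients such that

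$$
\left|\frac{f^{[n]}(x,Q^2)}{f(x,Q^2)}-1\right|\le C\varrho^{\,n},\qquad 0<x<1, \tag{1.3}
$$

for each of $f=q_{NS},q_S,G$, away from zeros of $f$. Relative accuracy $\varepsilon$ then requires $O(\ln(1/\varepsilon))$ coefficients, however close $x$ is to 0 or 1.

Several ingredients are borrowed. Laguerre series have been rescaled and accelerated before [7], and conformal re-expansion is classical [8]. The scale $n/\sqrt2$ and the constant $\sqrt2-1$ come from Andersson's work on rational approximation of the exponential [9]. Following the saddle point as $x$ varies is Kosower's idea [4]. The leading endpoint behavior of the distributions is known [10], and we rederive it with the uniform complex estimates that we need. The new results are the bound (1.3) and the obstruction for fixed bases.

Section 2 gives the method and proves Eq. (1.3). Section 3 treats the original series, the brute-force method and Mellin inversion. Conclusions are in section 4.

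## 2. Laguerre-polynomial method

We use $y=\ln(1/x)$ and $t=-(2/\beta_0)\ln[\alpha_s(Q^2)/\alpha_s(Q_0^2)]$, with $t$ in a compact interval $I\subset[0,\infty)$. The number of flavors is fixed, $3\le n_f\le6$. The moments $F(N,t)=\int_0^1x^{N-1}f\,dx$ satisfy

$$
\partial_tF=\gamma(N,t)F,\qquad \gamma(N,t)=\sum_{j=0}^{\ell}c_j(t)\gamma^{(j)}(N). \tag{2.1}
$$

Here $\gamma^{(j)}$ is the moment of the $(j+1)$-loop kernel $P^{(j)}$, and the $c_j$ are smooth and positive. At LO, $c_0=1$. The NLO equations of Ref. [2] have $c_0=1-\beta_1a/(2\beta_0)$ and $c_1=a$, where $a=\alpha_s/2\pi$. Unexpanded coefficients are equally allowed. The solution $f$ is the inverse Mellin transform of $F$.

Positive constants $C,c$ may depend on the input, the order, $I$, and any stated angle or rate. They never depend on $x$, $n$ or $t$. We write $A\asymp B$ for $cB\le A\le CB$. Let $S_\theta=\{s\ne0:|\arg s|\le\theta\}$. "In sectors" means uniformly in each $S_\theta$ with $\theta<\pi$, and for $0\le t\le\max I$.

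We use two properties of the $\overline{MS}$ kernels, known through NNLO [11]. First, $\gamma$ is analytic outside $(-\infty,N_0]$, with $N_0=0$ in the nonsinglet case and $N_0=1$ in the singlet case. Second, as $N\to\infty$ in sectors,

$$
\gamma_{ii}=-A_i\ln N+B_i+o(1),\quad
\gamma_{qG}=O\Big(\frac{\ln^{2\ell}N}{N}\Big),\quad
\gamma_{Gq}=(d+o(1))\frac{\ln^{2\ell}N}{N}. \tag{2.2}
$$

The real functions $A_i(t)$, $B_i(t)$, $d(t)$ are continuous, with $A_G\ge A_q>0$ and $d>0$. The nonsinglet $\gamma$ behaves like $\gamma_{qq}$. These expansions are usually quoted for real $N$. They extend to sectors by rotating the path of the Laplace integral, since $P^{(j)}(e^{-y})$ is analytic for $\mathrm{Re}\,y>0$. Our proofs apply at any higher order with these properties.

Each input moment $F_i(N,0)$ is assumed analytic outside $(-\infty,\sigma]$, and $N^{b_i+1}F_i(N,0)$ is assumed to have a nonzero limit as $N\to\infty$ in sectors, with $b_i\ge0$. We call the input *steep* if $\sigma>N_0$ and

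$$
sF(\sigma+s,0)\to v\ne0\qquad(s\to0\text{ in sectors}).
$$

This covers finite sums of terms $x^{-\lambda}(1-x)^b$ with $b\ge0$ and leading small-$x$ power $x^{-\sigma}$, $\sigma>N_0$. Examples are $xq_{NS}\sim x^{0.5}$ and $xG\sim x^{-0.1}$.

### 2.1 Nonsinglet distribution

Put $\varphi(y)=x^\sigma f(x,t)$ and $\Phi(s)=sF(\sigma+s,t)$. For a scale $\nu>0$, define

$$
\varphi_k=\nu\int_0^\infty e^{-\nu y}L_k(\nu y)\varphi(y)\,dy .
$$

The generating function of the Laguerre polynomials gives $\Phi=\sum_k\varphi_kw^k$ near $w=0$, where $w=1-\nu/s$. Equation (2.1) becomes

$$
\frac{d\varphi_k}{dt}=\sum_{j=0}^k\gamma_{k-j}\varphi_j,\qquad
\gamma_j=\int_0^\infty e^{-(\sigma+\nu)y}\,[L_j-L_{j-1}](\nu y)\,P(e^{-y},t)\,dy, \tag{2.3}
$$

with $L_{-1}=0$ and $P=\sum c_jP^{(j)}$. The first $n$ equations close exactly. For $\sigma=\nu=1$ they are those of Refs. [1,2].

We change only the scale and the final summation. Let $\kappa\ge0$ be a parameter, which is zero except in one case in section 2.2. To evaluate the solution at a given $y$, choose

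$$
D=\sqrt{\kappa y},\qquad p=\max(D,\,n/\sqrt2),\qquad \nu=p/y .
$$

The variable $\zeta=(\sqrt s-\sqrt\nu)/(\sqrt s+\sqrt\nu)$ maps the plane cut along $(-\infty,0]$ onto the unit disc, and $w=4\zeta/(1+\zeta)^2$. Expand

$$
H(s)=e^{-\kappa/s}\Phi(s)=\sum_kh_kw^k=\sum_jH_j\zeta^j .
$$

Since $1/s=(1-w)/\nu$, the first $n$ of the $h_k$ follow from $\varphi_0,\dots,\varphi_{n-1}$ by multiplying power series. Then

$$
H_0=h_0,\qquad H_j=\sum_{k=1}^j(-1)^{j-k}4^k\binom{j+k-1}{j-k}h_k\quad(j\ge1). \tag{2.4}
$$

Let $\mathcal C$ be the upward contour formed by the arc $z=pe^{i\vartheta}$, $|\vartheta|\le2\pi/3$, and the rays $z=p\lambda e^{\pm2\pi i/3}$, $\lambda\ge1$. With $z=sy$, Mellin inversion reads

$$
\varphi(y)=\frac1{2\pi i}\int_{\mathcal C}e^z\,\Phi(z/y)\frac{dz}z=\frac1{2\pi i}\int_{\mathcal C}e^{z+D^2/z}H\,\frac{dz}z. \tag{2.5}
$$

Truncating the series for $H$ defines the method:

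$$
f^{[n]}=x^{-\sigma}\varphi^{[n]},\qquad
\varphi^{[n]}=\sum_{j<n}H_jW_j,\qquad
W_j=\frac1{2\pi i}\int_{\mathcal C}e^{z+D^2/z}\Big(\frac{\sqrt z-\sqrt p}{\sqrt z+\sqrt p}\Big)^j\frac{dz}z. \tag{2.6}
$$

The weights involve neither the kernels nor the input. For $\kappa=0$ they form a fixed table for each $n$. In the nonsinglet case, Eq. (2.3) is solved by exponentiating a power series. Given the weights, the input coefficients and the $t$-integrals of the $\gamma_j$, the calculation takes $O(n^2)$ arithmetic operations.

We estimate the error for general $\kappa$. Suppose that $\Phi$ is analytic in the cut plane, and that a positive function $M$ and a constant $\chi\ge0$ satisfy

$$
\begin{aligned}
M(\lambda')&\le CM(\lambda)\max(\lambda/\lambda',\lambda'/\lambda)^\chi,\\
|\Phi(s)|&\le C_\theta M(|s|)\,e^{\kappa/|s|}\quad\text{in every }S_\theta,\\
|H(s)|&\le CM(|s|)\quad\text{in }S_{\theta_0}.
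\end{aligned} \tag{2.7}
$$

Here $\theta_0=4\arctan(2/5)$, so that $0<\cos\theta_0=41/841<1/20$. Put

$$
\mathcal E(y)=M\Big(\frac{1+D}{y}\Big)\frac{e^{2D}}{\sqrt{1+D}},\qquad \rho=\sqrt2-1 .
$$

**Lemma.** *Under Eq. (2.7), $|\varphi^{[n]}-\varphi|\le C(3/4)^n\mathcal E(y)$ for all $y>0$ and $n\ge1$. On any set where $D$ is bounded, in particular everywhere if $\kappa=0$, the rate $3/4$ may be replaced by any $\varrho>\rho$.*

*Proof.* Let $K=D/n$ and $\Delta=p+D^2/p-n/\sqrt2\ge0$. Then $2D-\Delta=ng(K)$, where $g=2K-\sqrt2K^2$ for $K\le1/\sqrt2$ and $g=1/\sqrt2$ otherwise. The function $g$ is nondecreasing. Also

$$
M(\nu)\le Cn^\chi M\big((1+D)/y\big),\qquad 1+D\le Cn(1+\Delta).
$$

It therefore suffices to bound the error by $M(\nu)e^{2D}(1+\Delta)^{-1/2}$ times a power of $n$ and a geometric factor of strictly smaller rate.

*The kernel.* We first show that

$$
J=\int_{\mathcal C}\big|e^{z+D^2/z}\zeta^n\big|\,\Big|\frac{dz}z\Big|\le\frac{C\rho^ne^{\Delta}}{\sqrt{1+\Delta}}. \tag{2.8}
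$$

On the arc the integrand is $e^{\Delta\cos\vartheta}\psi(|\vartheta|)^n$, where $\psi(\vartheta)=e^{\cos\vartheta/\sqrt2}\tan(\vartheta/4)$. With $u=\cos(\vartheta/2)\ge1/2$,

$$
2\sin(\vartheta/2)\,(\ln\psi)'=(\sqrt2u-1)(2u^2+\sqrt2u-1).
$$

The second factor is positive, so $\psi\le\psi(\pi/2)=\rho$. Integrating $e^{\Delta\cos\vartheta}$ gives the bound for the arc.

On the rays, $|\zeta|^2=(u-1)/(u+1)$, now with $u=\lambda^{1/2}+\lambda^{-1/2}$. Hence $0\le d\ln|\zeta|/d\lambda=u'/(u^2-1)\le1/6$. Moreover $\mathrm{Re}(z+D^2/z)\le-n\lambda/(2\sqrt2)$. The integrand is thus at most $\rho^ne^{-n(\lambda-1)/6}$, which proves Eq. (2.8).

*The truncation.* Fix $0<r<1$ and let $H_*=\max_{|\zeta|=r}|H|$. Cauchy's inequalities give $|H_j|\le H_*r^{-j}$. Using the Schwarz lemma inside the circle and direct summation outside it, we get

$$
\Big|H-\sum_{j<n}H_j\zeta^j\Big|\le(n+1)H_*(|\zeta|/r)^n+|H|\,\mathbf 1_{|\zeta|>r}.
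$$

Consequently

$$
|\varphi^{[n]}-\varphi|\le(n+1)H_*r^{-n}J+J',\qquad
J'=\int_{\mathcal C,\,|\zeta|>r}|e^z\Phi(z/y)|\,\Big|\frac{dz}z\Big|. \tag{2.9}
$$

On $|\zeta|=r$ we have $|s|\asymp\nu$ and $|\arg s|\le4\arctan r$. The quantity $\sqrt{\nu/s}=(1-\zeta)/(1+\zeta)$ traces a circle with real center and radius $R=2r/(1-r^2)$. Since $|s|^{-1}-\mathrm{Re}\,s^{-1}=2(\mathrm{Im}\,s^{-1/2})^2$, the second line of Eq. (2.7) gives

$$
H_*\le C_rM(\nu)\,e^{2R^2D^2/p}. \tag{2.10}
$$

*Bounded $D$.* Take $r$ so close to 1 that $\rho/r<\varrho$ and that $|\zeta|>r$ occurs only on the rays with $\lambda\ge3$. The first term of Eq. (2.9) is at most $CnM(\nu)(\rho/r)^n$. The second is at most $CM(\nu)e^{-3p/2}$, and $e^{-3/(2\sqrt2)}<\rho$. This proves the second assertion.

*The case $K\le1/5$.* Take $r=1/\sqrt3$, so that $R^2=3$. Here $\Delta=D^2/p$ and $7\Delta=7\sqrt2K^2n\le2D$. By Eqs. (2.8) and (2.10), the first term of Eq. (2.9) is at most

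$$
CnM(\nu)(\sqrt3\rho)^ne^{2D}(1+\Delta)^{-1/2},\qquad \sqrt3\rho<0.72 .
$$

Only the rays contribute to $J'$. They give $J'\le CM(\nu)e^{\Delta-p/2}\le CM(\nu)e^{2D}(0.71)^n$.

*The case $K>1/5$.* Take $r=2/5$. The third line of Eq. (2.7) gives $H_*\le CM(\nu)$. Since $g(K)>0.343$, the first term of Eq. (2.9) has rate at most $(5\rho/2)e^{-0.343}<0.74$. On the part of $\mathcal C$ that enters $J'$ we have $\cos\arg z<1/20$, so

$$
J'\le CM(\nu)\,e^{p/20+D^2/p}.
$$

If $K\le1/\sqrt2$, this exponent minus $2D$ equals $n[1/(20\sqrt2)-g(K)]<-0.307n$, and $e^{-0.307}<0.74$. If $K>1/\sqrt2$, it equals $-19D/20\le-D/5-n/2$, and $e^{-D/5}$ supplies the factor $(1+\Delta)^{-1/2}$. ∎

To turn the lemma into a relative bound, we need the size of $\varphi$ at both ends. By Cauchy's theorem, the radius of the arc in Eq. (2.5) may be set to 1. Dominated convergence and Hankel's formula then give, for $\alpha\ge0$,

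$$
\Phi(s)=(h+o(1))s^{-\alpha}\ln^ks\quad(s\to\infty)
\;\Longrightarrow\;
\varphi(y)=\Big(\frac h{\Gamma(\alpha+1)}+o(1)\Big)y^\alpha\ln^k\frac1y\quad(y\to0). \tag{2.11}
$$

This is uniform for bounded $h$ and $\alpha$ if the hypothesis is uniform in $S_{2\pi/3}$. In the same way, if $\Phi$ is bounded in sectors and tends to $u$ as $s\to0$, then $\varphi\to u$ as $y\to\infty$.

For a steep nonsinglet input,

$$
\Phi(s,t)=\Phi(s,0)\exp\int_0^t\gamma(\sigma+s,\tau)\,d\tau .
$$

As $s\to0$ this tends to a nonzero continuous function of $t$. As $s\to\infty$, Eq. (2.2) gives $\Phi=(h(t)+o(1))s^{-\alpha(t)}$, where $h$ is continuous and nonzero and

$$
\alpha(t)=b_q+\int_0^tA_q(\tau)\,d\tau .
$$

At intermediate $|s|$, $\Phi$ is bounded by continuity. Thus Eq. (2.7) holds with $\kappa=0$ and $M(\lambda)=\min(1,\lambda^{-\alpha})$, so $\mathcal E\asymp(1-x)^\alpha$. The two limits above show that $|\varphi|\asymp\mathcal E$ near both ends. In between, continuity bounds $|\varphi|$ from below away from its zeros. We obtain the following result.

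**Theorem 1.** *For a steep nonsinglet input and every $\varrho>\sqrt2-1$,*

$$
|q_{NS}^{[n]}-q_{NS}|\le C\varrho^{\,n}x^{-\sigma}(1-x)^{\alpha(t)}\qquad(0<x<1,\ t\in I,\ n\ge1),
$$

*and $|q_{NS}|\asymp x^{-\sigma}(1-x)^{\alpha(t)}$ near both endpoints. Hence Eq. (1.3) holds outside any fixed neighborhood of the zeros of $q_{NS}$ in $(0,1)\times I$. It holds everywhere if there are no zeros.*

### 2.2 Singlet distribution

In the singlet case the $\gamma_j$ in Eq. (2.3) are $2\times2$ matrices, and we apply Eq. (2.6) to each component. Two new difficulties arise. The gluon can be much smaller than the quark at large $x$, so a bound on the norm of $F$ is insufficient. Also, the pole of $\gamma$ at $N=1$ gives $F$ an essential singularity.

**Large $x$.** We assume that both inputs are positive near $x=1$ and that $b_q<b_G+1$. This holds in the usual situation where the gluon is softer than the quark.

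Put $X_i=F_i\exp(-\int_0^t\gamma_{qq}\,d\tau)$. Then

$$
\partial_tX_q=\gamma_{qG}X_G,\qquad \partial_tX_G=(\gamma_{GG}-\gamma_{qq})X_G+\gamma_{Gq}X_q .
$$

For large $N$ in a sector, $\mathrm{Re}(\gamma_{GG}-\gamma_{qq})\le C$. With $\eta=|N|^{-1}\ln^{2\ell}|N|$ and suprema over $0\le t\le\max I$, integration gives

$$
\sup|X_G|\le C\big(|X_G(0)|+\eta\sup|X_q|\big),\qquad
\sup|X_q-X_q(0)|\le C\eta\sup|X_G| .
$$

The condition $b_q<b_G+1$ implies $\eta X_G(0)/X_q(0)\to0$. Hence $X_q=X_q(0)(1+o(1))$. As in the nonsinglet case, $\Phi_q=(h(t)+o(1))s^{-\alpha(t)}$, now with $h>0$.

The gluon moment satisfies the exact relation

$$
F_G(t)=e^{\int_0^t\gamma_{GG}}F_G(0)+\int_0^te^{\int_\tau^t\gamma_{GG}}\,\gamma_{Gq}(\tau)F_q(\tau)\,d\tau .
$$

Inserting the quark result and Eq. (2.2), we find

$$
\Phi_G=(u_0+o(1))s^{-\alpha_G}+\int_0^t(u_1+o(1))\,s^{-\alpha_*(\tau)}\ln^{2\ell}s\;d\tau, \tag{2.12}
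$$

$$
\alpha_G=b_G+\int_0^tA_G,\qquad \alpha_*(\tau)=b_q+1+\int_0^\tau A_q+\int_\tau^tA_G .
$$

The errors are uniform in $\tau$ and $t$. The coefficients $u_0(t)$ and $u_1(\tau,t)$ are continuous and positive, because $d>0$. For $\lambda\ge1$ define

$$
M_q(\lambda)=\lambda^{-\alpha(t)},\qquad
M_G(\lambda)=\lambda^{-\alpha_G}+(1+\ln\lambda)^{2\ell}\int_0^t\lambda^{-\alpha_*(\tau)}d\tau. \tag{2.13}
$$

Then $|\Phi_i|\le CM_i(|s|)$ at large $s$. Applying Eq. (2.11) to each term of Eq. (2.12) gives only positive leading contributions. Therefore $\varphi_i\asymp M_i(1/y)$ as $y\to0$, separately for the quark and the gluon.

**Small $x$, steep input.** Let $U(N,t)$ be the evolution matrix of Eq. (2.1). It is analytic at $N=\sigma$, so $\Phi\to U(\sigma,t)v$ as $s\to0$. We assume that both components of this vector are nonzero on $I$. At LO this is automatic for $t>0$ if $v$ has nonnegative entries, since the off-diagonal entries of $\gamma(\sigma)$ are positive. We take $\kappa=0$ and $M_i(\lambda)=1$ for $\lambda<1$. Then Eq. (2.7) holds, and $|\varphi_i|\asymp1$ as $y\to\infty$.

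**Small $x$, soft input.** We call the input *soft* if $\sigma=1$ and

$$
s^mF(1+s,0)\to v\qquad(s\to0\text{ in sectors}),
$$

where $m\ge0$ and $v\neq0$ has nonnegative entries. Flat inputs have $m=1$ and valence-like inputs have $m=0$. We treat LO and NLO, with $\min I>0$. At these orders $\gamma$ has a simple pole at $N=1$, with residue [11]

$$
\mathcal R(t)=c_0\begin{pmatrix}0&0\\2C_F&2C_A\end{pmatrix}
+\frac{c_1}9\begin{pmatrix}20n_fC_F&20n_fC_A\\ 9C_FC_A-20n_fC_F&(6C_F-23C_A)n_f\end{pmatrix},
$$

where $c_1=0$ at LO. We shall find $\kappa(t)\asymp1$, exponents $j_i$, and positive continuous functions $h_i(t)$ such that, as $s\to0$,

$$
|\Phi_i|\le C|s|^{j_i}e^{\kappa/|s|}\ \text{ in sectors},\qquad
H_i=(h_i+o(1))s^{j_i}\ \text{ in }S_{\theta_0}. \tag{2.14}
$$

At NLO we assume $c_1/c_0\le1/7$, which holds for $\alpha_s(Q_0^2)\le0.5$. All entries of $\mathcal R$ are then positive. By Perron's theorem its eigenvalues satisfy $\lambda_+>|\lambda_-|$. It has a smooth diagonalizing matrix $V(t)$ such that the first column of $V$ and the first row of $V^{-1}$ are positive. The vector $Y=s^mV^{-1}F(1+s,t)$ obeys

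$$
\partial_tY=\big[s^{-1}\mathrm{diag}(\lambda_+,\lambda_-)+T(s,t)\big]Y,
$$

where $T$ is continuous for $|s|\le1/2$ and real at $s=0$. Set

$$
\kappa(t)=\int_0^t\lambda_+(\tau)\,d\tau .
$$

Gronwall's inequality gives $|Y|\le Ce^{\kappa/|s|}$ in sectors.

In $S_{\theta_0}$ we have $\mathrm{Re}(1/s)\ge c/|s|$. The vector $Z=e^{-\kappa/s}Y$ obeys

$$
\partial_tZ=\big[s^{-1}\mathrm{diag}(0,\lambda_--\lambda_+)+T\big]Z .
$$

Thus $\partial_t|Z|^2\le C|Z|^2$, and $Z$ is bounded. Integrating the second equation gives $|Z_-(t)|\le C(e^{-ct/|s|}+|s|)$. The first equation then gives

$$
Z_+(t)\to\big(V(0)^{-1}v\big)_+\exp\int_0^tT_{++}(0,\tau)\,d\tau>0 .
$$

Since $H=s^{1-m}VZ$, Eq. (2.14) follows with $j_q=j_G=1-m$.

At LO the matrix $s\gamma(1+s)$ has distinct eigenvalues at $s=0$, so its spectral projectors $\Pi_\pm$ are analytic there. We have

$$
F=\big(e^{t\gamma_+}\Pi_++e^{t\gamma_-}\Pi_-\big)F(1+s,0),\qquad \gamma_+=2C_A/s+O(1),\quad\gamma_-=O(1).
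$$

The gluon row of $\Pi_+(0)$ is $(C_F/C_A,1)$. The quark row of $\Pi_+$ is its gluon row multiplied by

$$
\frac{\gamma_{qG}}{\gamma_+-\gamma_{qq}}=\frac{\gamma_{qG}(1)}{2C_A}\,s+O(s^2),\qquad\gamma_{qG}(1)>0 .
$$

With $\kappa=2C_At$, the $\gamma_+$ term satisfies Eq. (2.14) with $j_G=1-m$ and $j_q=2-m$. The $\gamma_-$ term contributes $O(|s|^{1-m})$ to $\Phi$. It respects the first bound and is exponentially small in the second, because $\kappa\ge c$.

At either order, put $M_i(\lambda)=\lambda^{j_i}$ for $\lambda<1$. Equations (2.13) and (2.14) then give Eq. (2.7). To find the size of $\varphi_i$ as $y\to\infty$, take the radius $D$ in Eq. (2.5). The part of the contour outside $S_{\theta_0}$ contributes $O(M_i(D/y)e^{21D/20})$. On the remaining arc the exponential is $e^{2D\cos\vartheta}$, and Laplace's method gives

$$
\varphi_i(y)=(h_i+o(1))\Big(\frac Dy\Big)^{j_i}\frac{e^{2D}}{2\sqrt{\pi D}}\asymp\mathcal E_i(y).
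$$

In all cases $|\varphi_i|\asymp\mathcal E_i$ at both ends. The lemma now gives our second result.

**Theorem 2.** *Under the assumptions of this subsection, each of $f_i=q_S,G$ satisfies*

$$
|f_i^{[n]}-f_i|\le C\varrho^{\,n}x^{-\sigma}\mathcal E_i(y)\qquad(0<x<1,\ t\in I,\ n\ge1),
$$

*and $|f_i|\asymp x^{-\sigma}\mathcal E_i$ near both endpoints. For steep inputs, through NNLO, any $\varrho>\sqrt2-1$ is allowed. For soft inputs, at LO and NLO, $\varrho=3/4$ is allowed. Hence Eq. (1.3) holds for each component outside any fixed neighborhood of its zeros, and everywhere if it has none.*

For soft inputs at NNLO, one may take any $\sigma>1$, $\kappa=0$ and $M_i(\lambda)=1$ for $\lambda<1$. The same argument gives every rate $\varrho>\sqrt2-1$ on $x_0\le x<1$, for each fixed $x_0>0$. We do not claim uniformity as $x\to0$ in that case.

## 3. Brute-force and other methods

**The original series.** Consider a steep nonsinglet input with $0<\sigma<1$, at a fixed $t$ for which $\alpha(t)$ is not an integer. Reference [2] expands $xq_{NS}$ in the polynomials $L_k(y)$. The generating function of its coefficients is $sF(1+s)$, with $s=1/(1-w)$. It is analytic outside $[1,\infty)$ and is asymptotic to $h(1-w)^\alpha$ as $1-w\to0$ in sectors, with $h\ne0$.

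By the transfer theorem [12], the coefficients of such a function are asymptotic to $hk^{-\alpha-1}/\Gamma(-\alpha)$. Parseval's identity shows that the $L^2(0,1)$ error after $n$ terms is of exact order $n^{-\alpha-1/2}$. Moreover, a nonzero partial sum is a polynomial in $\ln x$, whereas $xq_{NS}\to0$ as $x\to0$. Its relative error is therefore unbounded.

**Fixed grids and bases.** The brute-force method with a linear interpolation rule represents the solution in a space $\mathcal V$ of functions that does not depend on $Q^2$. So does any fixed spline, Chebyshev or power-logarithm basis.

Let $I$ have positive length. By section 2.1, a steep nonsinglet solution has $|\varphi|\asymp y^{\alpha(t)}$ for $y\le y_0$. The exponent fills an interval $[\alpha_0,\alpha_0+\omega]$ with $\omega>0$. Suppose that, for every $t\in I$, some element of $\mathcal V$ has relative error at most $1/2$ on $\delta\le y\le y_0$.

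For an integer $k\geq1$ and a constant $B>0$, choose

$$
\alpha_j=\alpha_0+j\omega/k,\qquad y_i=\delta e^{iBk/\omega},\qquad 1\le i,j\le k .
$$

These points lie in the range if $Bk^2\le\omega\ln(y_0/\delta)$. The approximant belonging to $\alpha_j$ has the value $e^{\sigma y_i}\mu_{ij}y_i^{\alpha_j}$ at $y_i$, where $|\mu_{ij}|\asymp1$. After rescaling rows and columns, this matrix becomes

$$
\mu_{ij}\,e^{-B(i-j)^2/2}.
$$

For a large enough $B$, independent of $k$ and $\delta$, it is strictly diagonally dominant. The $k$ approximants are therefore linearly independent, and we obtain the following bound.

**Theorem 3.** *Such a space satisfies $\dim\mathcal V\ge\lfloor c\sqrt{\ln(y_0/\delta)}\rfloor$. In particular, no finite-dimensional space gives relative error at most $1/2$ up to $x=1$ for all $t\in I$.*

Equation (2.6) escapes this obstruction because its scale depends on $x$. The scale need not be changed at every point. For $\kappa=0$, the proof of the lemma also applies to any $p\in[n/\sqrt2,n]$, with an extra factor $e^\Delta\le e^{(1-1/\sqrt2)n}$. One set of coefficients therefore serves an interval of ratio $\sqrt2$ in $y$, with rate $0.56$.

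**Other Laguerre summations.** Andersson [9] proved that

$$
\lim_{n\to\infty}\Big(\inf_{\nu>0}\ \inf_{\deg\Pi\le n}\ \sup_{\lambda\ge0}\Big|e^{-\lambda}-\frac{\Pi(\lambda)}{(\lambda+\nu)^n}\Big|\Big)^{1/n}=\sqrt2-1,
$$

where $\Pi$ ranges over polynomials. The functions $\varphi=e^{-\lambda y}$ have $\Phi=s/(s+\lambda)$. They satisfy Eq. (2.7) with $M=1$, $\kappa=0$ and constants independent of $\lambda$. Their Laguerre coefficients are $\nu\lambda^k/(\lambda+\nu)^{k+1}$, so any linear combination of the first $n$ has Andersson's form. Taking $y=1$ shows that no choice of scale and weights improves the constant $\sqrt2-1$ for the class of functions in the lemma.

**Mellin inversion.** If complex moments are available, the contour rule of Weideman and Trefethen [6] has a faster rate. The estimates of section 2 make that rate uniform for steep inputs. In Eq. (2.5), use the hyperbola

$$
z(u)=\mu[1+\sin(iu-\phi)],\qquad \phi=1.1721,\quad\mu=4.4921\,n .
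$$

Apply the trapezoidal rule at $u=kh$, $|k|\le n$, with $h=1.0818/n$. By conjugation symmetry this requires $n+1$ moments.

Shifting $u$ by an imaginary amount changes $\phi$ to some $\phi'$. For real $u$ and $\epsilon\le\phi'\le\pi/2-\epsilon$, we have $|\arg z|\le\pi-\epsilon$ and $|z|=\mu(\cosh u-\sin\phi')$. By Eq. (2.7) the integrand is at most

$$
C_\epsilon\,\mathcal E(y)\,(n\cosh u)^\chi\,e^{\mu(1-\sin\phi'\cosh u)} .
$$

The trapezoidal error is bounded by the integrals along the two edges of this strip, each multiplied by $e^{-2\pi d/h}$ up to a constant, where $d$ is the distance to that edge [6]. As $\epsilon\to0$, the two edges and the truncation give the exponents

$$
-\frac{2\pi(\pi/2-\phi)}h,\qquad \mu-\frac{2\pi\phi}h,\qquad \mu(1-\sin\phi\cosh nh).
$$

Each is below $-2.315\,n$, and $\ln10<2.303$. For a small fixed $\epsilon$ the error is thus at most $C\,10^{-n}\mathcal E(y)$. Under the steep-input assumptions of Theorems 1 and 2, this rule satisfies Eq. (1.3) with $\varrho=1/10$.

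## 4. Conclusions

The endpoint failure of the Laguerre method can be removed without changing its evolution equations. With an $x$-dependent scale and conformal summation, $O(\ln(1/\varepsilon))$ real coefficients give relative accuracy $\varepsilon$ at every $0<x<1$ away from zeros. This includes the gluon at large $x$ and the double-logarithmic NLO singlet limit at small $x$. No fixed finite basis has this property.

The bounds concern exact coefficients and weights. We have not analyzed rounding or the numerical $t$ integration, and the alternating sum (2.4) requires a working precision that grows with $n$. The constants $C$ are not evaluated, and no numerical tests are reported. Uniformity as $x\to0$ for soft inputs beyond NLO is not established here.
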